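\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Throughput-Outage Trade-off of Wireless One-Hop Caching Networks with Arbitrary Coding and File Popularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-hop device-to-device (D2D) caching network of Ji, Caire and Molisch, allowing arbitrary coded caches, arbitrary coded multicast transmissions, any request distribution, and a transmission range that may change between slots. In large networks, the best throughput that can be guaranteed to the served users is proportional to $M/S^2$. Here $M$ is the cache size, and $S$ is the sum of the square roots of the request probabilities of the files needed to meet the outage target. Our inner and outer bounds are within a factor $24$ for every value of the interference parameter $\Delta$. Their ratio tends to $1$ as $\Delta\to0$, where the optimal leading constant over all codes is asymptotic to $\pi\sqrt{2/\Delta}$ and is attained without multicasting. For unicast delivery the bounds are within $15.5\%$ for every $\Delta$.
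\end{abstract}

\section{Introduction}

On-demand video consists largely of repeated, asynchronous requests for the same files. If mobile devices cache parts of these files, a request can be served by nearby devices, and many such transfers can share the spectrum. When only one hop is allowed, a longer range makes more files reachable but permits fewer concurrent transmissions.

Ji, Caire and Molisch \cite{JCM13,JCM15} formalized this tension as a throughput-outage trade-off under the protocol model \cite{GK}. For $m$ files with Zipf exponent $0<\gamma<1$, caches of $M$ files and a fixed outage probability, they showed that the optimal throughput is $\Theta(M/m)$. Their outer bound concerns schemes that cache and send plain files with one fixed range, and its constant is proportional to $\Delta^{-2}$. Scaling laws for Mandelbrot--Zipf requests and for a physical channel model were later obtained in \cite{LJMS,LMJ}, again without coding.

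Coding offers a second source of gain, the coded multicasting of \cite{MAN}. The discussion in \cite{JCM13} asks how it compares with spatial reuse. For worst-case demands, no outage and a fixed range, \cite{JCM16} showed that combining the two does not change the scaling law. The gap between the bounds in \cite{JCM16} is $2304$ at $\Delta=1$ for large libraries, and it diverges as $\Delta\to0$.

In this paper we bound the trade-off over \emph{all} one-hop coding schemes and for \emph{every} request distribution. The order of the trade-off is given by a single formula, which for Zipf requests shows that the scaling law of \cite{JCM13} is information-theoretically optimal. Our gap is below $9$ at $\Delta=1$, is at most $24$ for all $\Delta$, and closes as $\Delta\to0$. The model is enlarged in three ways: coding is allowed, several rounds of requests may be delivered together, and the range may vary between slots. We measure the rate guaranteed to every served request, for a reason given in Section~\ref{sec:model}.

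Several ingredients come from earlier work. Square-root memory allocation appears in \cite{CS,HKD}, and MDS-coded caching with download from the nearest nodes in \cite{LL}. Our outer bound uses a chain rule over nested sets of caches, as in \cite{YMA}. It combines popularity levels as is done in multilevel diversity coding \cite{YZ} and in \cite{HKD}. The entropy inequality for disks that this requires adapts the rotated-circle argument of Casini and Huerta \cite{CH}. Elliptical exclusion regions, and the use of closely spaced parallel links for small $\Delta$, go back to Agarwal and Kumar \cite{AK}. What we add is a reduction from the whole network to the signals heard near one point, which loses nothing in the leading constant for unicast delivery, and a sharp count of these signals under multicasting for small $\Delta$.

Section~\ref{sec:model} states the model. Section~\ref{sec:ach} gives the achievable trade-off and Section~\ref{sec:outer} the outer bound. Section~\ref{sec:disc} discusses the results, and the Appendices contain the proofs.

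\section{Network Model and Problem Formulation}
\label{sec:model}

The $n$ nodes form a square grid. We rescale it to unit spacing, so that the nodes are the centers of the unit cells of a square $\Omega$ of area $n$. The library has files $W_1,\dots,W_m$, each consisting of $L$ chunks of $B$ bits. All bits are independent and uniform. Throughout, $\Delta>0$ and
\[
G=1+\Delta,\qquad \sigma=\sqrt{G^2-1}.
\]

\begin{defn}{\bf (Protocol model)}
Each slot has a range $R$ and a set of transmitters, each of which sends a signal of $C$ bits. Node $u$ \emph{hears} transmitter $v\ne u$ if $|u-v|\le R$ and $|u-v'|\ge GR$ for every other transmitter $v'$. Delivery is \emph{unicast} if each signal is available only to one designated node among those that hear it. \hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Cache placement)}
Node $u$ stores $Z_u$, an arbitrary function of the library with at most $MLB$ bits. \hfill$\lozenge$
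\end{defn}

\begin{defn}{\bf (Random requests)}
In each of $J$ rounds, each node requests a file $f$ with probability $P_f$, and a uniformly chosen chunk of that file. All requests are independent, and $P_1\ge\dots\ge P_m$. \hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Transmission policy)}
Given all requests, the policy chooses the ranges and the transmitters of $N$ slots. Each signal is an arbitrary function of the requests and of its transmitter's cache. A request is \emph{served} if, given the requests, its chunk is a function of the requester's cache and of the signals available to it. The placement and the policy may use common randomness. \hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Outage-throughput trade-off)}
A pair $(p,T)$ is \emph{achievable} if, for some $J$ and arbitrarily large $L$, there is a scheme with $JB/N\ge T$ whose expected fraction of unserved requests is at most $p$. We let $T^*(p)$ be the supremum of the $T$ for which $(p,T)$ lies in the closure of the achievable set. \hfill$\lozenge$
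\end{defn}

As in \cite{JCM13}, letting $L\to\infty$ first models asynchronous requests. The scheme of \cite{JCM13} is a special case, with $J=1$ and a fixed range. The throughput in \cite{JCM13} is an average over served and unserved requests, so it corresponds to $(1-p)T$. We do not optimize that average, because with coding it no longer reflects the service that users receive. For example, with $M=1$, half of each cache suffices to multicast file $1$ at rate $C$ to all its requesters (Appendix~\ref{app:ach}). The other half can serve everybody else at a negligible positive rate. For Zipf requests this gives an average of order $m^{\gamma-1}\gg1/m$, although almost every user receives almost nothing.

For $0\le p<1$, let $k$ be the least integer with $P_1+\dots+P_k\ge1-p$. Put $\theta_f=1$ for $f<k$ and $\theta_f=0$ for $f>k$, and choose $\theta_k\in(0,1]$ so that $\sum_f\theta_fP_f=1-p$. Define
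\begin{equation}
S=\sum_f\theta_f\sqrt{P_f},\qquad \Lambda=\frac{S^2}{M},\qquad A_f=\frac{S}{M\sqrt{P_f}}\quad(f\le k).
\end{equation}
We write $A_*=A_k$, and set $A_f=A_*$ for $f>k$. Then $A_f$ is nondecreasing, and
\begin{equation}\label{eq:id}
\sum_f\frac{\theta_f}{A_f}=M,\qquad \sum_f\theta_fP_fA_f=\Lambda,\qquad \sum_f\theta_fP_f\sqrt{A_f}\le\sqrt\Lambda,\qquad P_fA_f^2\le\frac{\Lambda}{M}.
\end{equation}
In our schemes, $A_f$ is the number of nodes that together hold one copy of file $f$.

By the \emph{small library regime} we mean any sequence of systems with $\Delta$ fixed, $\Lambda\to\infty$ and $A_*/n\to0$. The parameters $m$, $M$, $p$ and $(P_f)$ may otherwise vary arbitrarily with $n$.

\section{Achievable Outage-Throughput Trade-off}
\label{sec:ach}

Both of our schemes cache a fraction $\theta_f$ of the chunks of file $f$. Each node stores at most a fraction $1/A_f$ of each such chunk.

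{\bf Coded Multicasting:} the scheme of \cite{JCM16} is applied to each file separately, with one transmitter at a time and a fixed range that covers the network.

{\bf Spatial Reuse:} each chunk is MDS-coded across the nodes, and a requester downloads it from about $A_f$ nearest nodes. Links with displacement $\pm z$ are scheduled together, with range $|z|$. They are placed side by side in rows, and adjacent rows point in opposite directions.

\begin{theorem}\label{th:ach}
Let
\begin{equation}
a(\Delta)=\frac{4\pi}{\sqrt{(G^2-1)(3G^2+1)}}.
\end{equation}
\begin{enumerate}
\item Whenever $A_*<n$, coded multicasting with a fixed range gives $T^*(p)\ge(1-A_*/n)\,C/\Lambda$.
\item In the small library regime, spatial reuse with unicast delivery gives
\[
T^*(p')\ge(1-o(1))\,a(\Delta)\,\frac{C}{\Lambda}
\]
for some $p'$ with $1-p'=(1-o(1))(1-p)$. Here $\Lambda$ is evaluated at $p$. \hfill$\square$
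\end{enumerate}
\end{theorem}

The difference between $p'$ and $p$ accounts only for users near the boundary of $\Omega$.

\section{Outer Bound}
\label{sec:outer}

The next theorem is our main result. It places no restriction on the codes or on the number of rounds.

\begin{theorem}\label{th:outer}
There is a function $b(\Delta)$ such that, in the small library regime,
\begin{equation}\label{eq:outer}
T^*(p)\le(1+o(1))\,b(\Delta)\,\frac{C}{\Lambda}.
\end{equation}
It satisfies
\begin{equation}\label{eq:b}
b(\Delta)\le\min\left\{2\Big(1+\frac2\Delta\Big)^2,\ \frac{8(G+3)^2}{G\sigma}\right\}\le24\max\{1,a(\Delta)\}
\end{equation}
and
\begin{equation}\label{eq:sharp}
\lim_{\Delta\to0}\frac{b(\Delta)}{a(\Delta)}=1.
\end{equation}
For schemes with unicast delivery and arbitrary coded caches, $b(\Delta)$ in \eqref{eq:outer} can be replaced by
\begin{equation}\label{eq:uni}
\frac{4\pi}{\sqrt3\,G\sigma}=a(\Delta)\sqrt{1+\frac1{3G^2}}.
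\end{equation}
For schemes with one transmitter per slot, it can be replaced by $2$. \hfill$\square$
\end{theorem}

For the request distribution of \cite{JCM13} we obtain the following.

\begin{corollary}\label{cor}
Let $P_f\propto f^{-\gamma}$ with $0<\gamma<1$ fixed, let $M\ge1$, and let $p$ be bounded away from $0$. Suppose that $m(1-p)^{\frac{2-\gamma}{1-\gamma}}/M\to\infty$ and $m(1-p)^{\frac1{1-\gamma}}=o(nM)$. Then
\[
(1-p)\,T^*(p)=t_n\,\frac{(2-\gamma)^2}{4(1-\gamma)}\,\frac{CM}{m(1-p)^{\frac1{1-\gamma}}},
\]
where $\max\{1,a(\Delta)\}\le\liminf t_n\le\limsup t_n\le b(\Delta)$. In particular, if $n\to\infty$ first and then $\Delta\to0$, both limits are asymptotic to $\pi\sqrt{2/\Delta}$. \hfill$\square$
\end{corollary}

\section{Discussion}
\label{sec:disc}

Corollary~\ref{cor} has the same order as the first two lines of \cite[Theorem 2]{JCM13}. Hence no coding scheme improves that scaling law. The leading constant can be improved considerably. For $\gamma=0.6$, $\Delta=1$, $M=1$ and $p=0.05$, random caching with clustering gives about $0.023\,C/m$. The spatial reuse scheme gives about $2.8\,C/m$, at the price of coded caches and a varying range. No unicast scheme exceeds this by more than $4.1\%$.

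The theorems also cover more concentrated requests. For Zipf requests and $p=0$, the throughput in the small library regime is $\Theta(CM/S^2)$. Here $S^2$ has order $m$ for $\gamma<1$, $m/\log m$ for $\gamma=1$, $m^{2-\gamma}$ for $1<\gamma<2$, and $\log^2m$ for $\gamma=2$. This order is achieved with a fixed range. It cannot be improved even by giving each link its own range (Appendix~\ref{app:geo}).

We can also answer, within the protocol model, the question raised in \cite{JCM13}. For $\Delta\le1$ we have $a(\Delta)>2$, so spatial reuse beats \emph{every} coding scheme with one transmitter per slot. For $\Delta\ge1.8$ the constant \eqref{eq:uni} is below $1$, so coded multicasting beats \emph{every} unicast scheme. As $\Delta\to0$, multicasting and coding across files give no gain in the leading term.

We have not determined the exact constant for a fixed $\Delta$. As $\Delta\to\infty$ our gap tends to $2$, as in the bounds of \cite{YMA} for a shared link. For unicast delivery the gap would close if the row pattern of Appendix~\ref{app:ach} were the densest arrangement of links of length at most $R$. We have not been able to prove this.

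\appendices

\section{Proof of Theorem \ref{th:ach}}
\label{app:ach}

Cache the first $\lfloor\theta_fL\rfloor$ chunks of file $f$. For each user and each $f\le k$, serve at most $\lceil J\theta_fP_f\rceil$ requests for cached chunks of $f$. By the law of large numbers, the served fraction tends to $1-p$ as $L\to\infty$ and then $J\to\infty$. We measure time per round in units of $B/C$ slots, so that a time $\tau$ corresponds to $T=C/\tau$. Divisibility and rounding of slot counts are negligible for large $B$.

\emph{Part 1.} We use \cite[Theorem 1]{JCM16}: if all $n$ nodes are within range and $t\in\{1,\dots,n\}$, there is a placement storing a fraction $t/n$ of every chunk at each node, such that any demand of one chunk per node is served by sending a total of $n/t-1$ chunks, one transmitter at a time. The example in Section~\ref{sec:model} is the case $t=n/2$.

Apply this to file $f$ with $t_f=\min\{n,\lfloor n/A_f\rfloor\}$. The caches are feasible by \eqref{eq:id}, and $n/t_f-1\le A_f/(1-A_*/n)$. The time per round is therefore at most $\sum_f\theta_fP_fA_f/(1-A_*/n)=\Lambda/(1-A_*/n)$.

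\emph{Part 2.} Let $\rho_f=\sqrt{A_f/\pi}$ and $E_f=\{z\in\mathbb Z^2:|z|\le\rho_f+1\}$. The unit cells centered on $E_f$ cover a disk of radius $\rho_f$, so $|E_f|\ge A_f$. Encode each cached chunk of $f$ with an $(n,|E_f|)$ Reed--Solomon code, and give one symbol to each node. This is feasible by \eqref{eq:id}.

We serve only users at distance at least $\rho_k+1$ from the boundary of $\Omega$. They form a fraction $1-O(\sqrt{A_*/n})$ of all users. User $u$ decodes from the nodes $u+z$ with $z\in E_f$. Thus the link from $u+z$ to $u$ must carry
\[
\mu_z=\mu_{-z}=\sum_{f:\,z\in E_f}\frac{\theta_fP_f}{|E_f|}
\]
chunks per round.

Fix $z\neq0$, and put
\[
d=|z|,\qquad D=Gd+\sqrt2,\qquad s_1=\sqrt{D^2-d^2},\qquad s_2=\sqrt{D^2-s_1^2/4}=\tfrac12\sqrt{3D^2+d^2}.
\]
Use coordinates whose second axis is parallel to $z$. For $i,j\in\mathbb Z$, place a link with midpoint $(s_1(i+j/2),\,js_2)$ and displacement $(-1)^jz$. Every receiver is at distance at least $D$ from the transmitter of any other link:
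\begin{itemize}
\item In the same row, this distance is at least $\sqrt{s_1^2+d^2}=D$.
\item If the row indices differ by an odd number, it equals the distance between the midpoints. This is at least $\min\{\sqrt{s_1^2/4+s_2^2},\,3s_2\}=D$.
\item If they differ by a nonzero even number, it is at least $2s_2-d\ge D$.
\end{itemize}

Translate the pattern by a vector uniform over a period. Then translate each link so that its receiver moves to the nearest grid point, and keep only the links whose receivers we serve. The distances above decrease by at most $\sqrt2$, so the result is feasible with range $d$. Each required link with displacement $\pm z$ is active with probability $1/(2s_1s_2)$. By time sharing, these links are all served in time $2s_1s_2\mu_z$, where
\[
s_1s_2=\frac{2\pi|z|^2}{a(\Delta)}+O(|z|+1).
\]
The mean of $|z|^2$ over $E_f$ is $A_f/(2\pi)+O(\sqrt{A_f}+1)$. Summing over the pairs $\{z,-z\}$ and using \eqref{eq:id}, the total time is
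\[
\sum_f\theta_fP_f\left(\frac{A_f}{a(\Delta)}+O\big(\sqrt{A_f}+1\big)\right)=\frac{\Lambda}{a(\Delta)}+O(\sqrt\Lambda+1).
\]
The implied constants depend only on $\Delta$. \hfill$\blacksquare$

\section{The Information-Theoretic Bound}
\label{app:info}

Entropies are measured in units of $B$ bits, so that a chunk has entropy $1$. All bounds below hold for each value of the common randomness, and are then averaged over it. Let $Z(x,r)$ denote the caches of the nodes within distance $r$ of $x\in\RR^2$. For $0\le f\le m$, define
\[
h_f(A)=\frac1L\int_{\RR^2}H\big(Z(x,\sqrt{A/\pi})\,\big|\,W_1,\dots,W_f\big)\,dx .
\]

\begin{lemma}\label{lem:disk}
We have $h_0(A)\le nMA$, and $h_f(A)/A$ is nonincreasing in $A$ for every $f$.
\end{lemma}

\begin{IEEEproof}
Each cache has entropy at most $ML$. Hence $h_f(0)=0$ and $h_f$ is $nM$-Lipschitz. It suffices to prove that $h_f$ is concave.

The function $F(V)=H((Z_v)_{v\in V}|W_1,\dots,W_f)$ is submodular, with $F(\emptyset)=0$. By Lov\'asz's theorem \cite{Lov}, its extension $\hat F(w)=\int_0^1F(\{v:w_v>y\})\,dy$ is convex on $[0,1]^n$.

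Let $0<e<r$. Average the indicator of a disk of radius $r$ over all centers on the circle of radius $e$ about $x$. The average is a radial nonincreasing function about $x$, with integral $\pi r^2$. Its level sets for $0<y<1$ are disks about $x$, with radii $r_y\in[r-e,r+e]$. We have $\int_0^1r_y^2\,dy=r^2$, and $r_y>r$ for small $y$. Jensen's inequality for $\hat F$, integrated over $x$, gives
\begin{equation}\label{eq:mean}
h_f(\pi r^2)\ge\int_0^1h_f(\pi r_y^2)\,dy .
\end{equation}

Suppose that $h_f$ falls below one of its chords. Subtract the chord, which preserves \eqref{eq:mean}. Let $\pi r^2$ be the largest point at which the difference is minimal on the interval of the chord. This point is interior, and \eqref{eq:mean} fails there for small $e$, a contradiction.
\end{IEEEproof}

Let $\rho_f=\sqrt{A_f/\pi}$ and $\rho_*=\rho_k$. Fix $\varepsilon>0$, and put $\beta=1+1/\varepsilon$. For a slot with range $R$, let $c(x)$ be the number of signals that are available to at least one node at distance less than $\min\{\varepsilon R,\rho_*/\beta\}$ from $x$.

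\begin{lemma}\label{lem:info}
Consider a class of schemes in which every slot satisfies $\int_{\RR^2}c(x)\,dx\le\nu n$. Every pair $(p,T)$ in the closure of its achievable set satisfies
\begin{equation}\label{eq:info}
\beta^2\nu\,\frac CT\ge\frac\Lambda2-2\beta\sqrt{\pi\Lambda}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix the requests. Let $Y_x$ be the list of all signals counted by $c(x)$, over all slots. Then
\begin{equation}\label{eq:Y}
\int H(Y_x)\,dx\le\frac{NC}{B}\,\nu n\le nJ\nu\,\frac CT .
\end{equation}

\emph{Step 1: local decoding.} For each node $u$, choose an independent point $y_u$ uniform in its unit cell. Put $r_u=\beta(|y_u-x|+1)$, so that $r_u>\beta|u-x|$.

Suppose that $r_u\le\rho_*$. If $u$ receives from $v$ a signal that is not in $Y_x$, then $|u-x|\ge\varepsilon R$. Hence $|v-x|\le|u-x|+R\le\beta|u-x|<r_u$. It follows that the cache of $u$, and all signals available to $u$, are functions of $(Y_x,Z(x,r_u))$.

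\emph{Step 2: chain rule.} Call a request of $u$ for a chunk of file $f$ \emph{near} if $r_u\le\rho_f$. List the chunks of the served near requests as $V_1,V_2,\dots$, in nondecreasing order of their radii $r_{(i)}$. Let $F_i=(Z(x,r_{(i)}),V_1,\dots,V_{i-1})$. By Step 1, $V_i$ is a function of $(Y_x,F_i)$. Also, $F_{i+1}$ determines $(F_i,V_i)$. Therefore
\[
H(Y_x|F_i)=H(V_i|F_i)+H(Y_x|F_i,V_i)\ge H(V_i|F_i)+H(Y_x|F_{i+1}),
\]
and so $H(Y_x)\ge\sum_iH(V_i|F_i)$.

For any request of $u$ for a chunk $V$ of file $f$, served or not, let $U$ be the chunks of the other $nJ-1$ requests. Put
\[
\delta=1-H\big(V\,\big|\,Z(x,r_u),W_1,\dots,W_{f-1},U\big)\in[0,1].
\]
Since conditioning reduces entropy,
\begin{equation}\label{eq:chain}
H(Y_x)\ge\#\{\text{served near requests}\}-\sum_{\text{near requests}}\delta .
\end{equation}
We integrate this over $x$, and average over the requests and the points $y_u$.

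\emph{Step 3: the first term.} A request for file $f$ is near for a set of $x$ of area $w_f=\beta^{-2}\pi(\rho_f-\beta)_+^2\le w_k$. If the outage probability is at most $p$, the first term contributes at least
\begin{equation}\label{eq:first}
nJ\Big(\sum_fP_fw_f-p\,w_k\Big)=nJ\sum_f\theta_fP_fw_f\ge\frac{nJ}{\beta^2}\big(\Lambda-2\beta\sqrt{\pi\Lambda}\big).
\end{equation}
The equality holds because $w_f=w_k$ whenever $\theta_f<1$. The inequality follows from $\beta^2w_f\ge A_f-2\beta\sqrt{\pi A_f}$ and \eqref{eq:id}.

\emph{Step 4: the second term.} Given $f$ and the other requests, the index of $V$ is uniform. Subadditivity of entropy and $H(U)\le nJ$ show that the mean of $\delta$ over this index is at most
\[
\frac1L\Big(I\big(W_f;Z(x,r_u)\,\big|\,W_1,\dots,W_{f-1}\big)+nJ\Big).
\]
Summing over $u$ and averaging over $y_u$ amounts to integrating over $y\in\Omega$. The integrand is nonnegative, so we may extend this integral to $\RR^2$. With $r=\beta(|y-x|+1)$ and $A=\pi r^2$, the area element of $y$ is $2\pi\beta^{-2}(r-\beta)\,dr\le\beta^{-2}dA$. Hence the second term contributes at most
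\begin{equation}\label{eq:second}
\frac J{\beta^2}\sum_fP_f\int_0^{A_f}(h_{f-1}-h_f)\,dA+\frac{n^2J^2A_*}{L}.
\end{equation}

Define
\[
\Phi_f(A)=\frac1{A^2}\int_0^Ah_f=\int_0^1\frac{h_f(tA)}{tA}\,t\,dt .
\]
By Lemma~\ref{lem:disk}, $\Phi_f$ is nonincreasing and $\Phi_0\le nM/2$. Also $\Phi_{f-1}\ge\Phi_f\ge0$. Since $A_f$ is nondecreasing, $\Phi_f(A_{f+1})\le\Phi_f(A_f)$. By the last relation in \eqref{eq:id}, the sum in \eqref{eq:second} is therefore at most
\[
\frac\Lambda M\sum_f\big(\Phi_{f-1}(A_f)-\Phi_f(A_f)\big)\le\frac\Lambda M\,\Phi_0(A_1)\le\frac{n\Lambda}2 .
\]

Combining \eqref{eq:Y}--\eqref{eq:second}, dividing by $nJ$ and letting $L\to\infty$ gives \eqref{eq:info}. An outage probability $p+\zeta$ lowers \eqref{eq:first} by at most $nJ\zeta w_k$, so the bound extends to the closure.
\end{IEEEproof}

\section{Proofs of Theorem \ref{th:outer} and Corollary \ref{cor}}
\label{app:geo}

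By Lemma~\ref{lem:info}, the bound \eqref{eq:outer} holds with the constant $2\beta^2\limsup\nu$, for each fixed $\varepsilon$. We let $b(\Delta)$ be the infimum of the constants that the bounds below give for unrestricted schemes.

A \emph{link} $(v,u)$ is a transmitter $v$ together with a node $u$ that hears it. Two links in one slot with $v\ne v'$ satisfy
\begin{equation}\label{eq:cross}
|u-v'|\ge GR,\qquad |u'-v|\ge GR .
\end{equation}
The function $c$ vanishes at distance more than $\rho_*$ from $\Omega$. So a bound $c\le c_0$ gives $\nu\le c_0(1+2\rho_*/\sqrt n)^2=c_0+o(1)$.

\subsection{Bounds for Every $\Delta$}

With one transmitter per slot we have $c\le1$ for every $\varepsilon$. Letting $\varepsilon\to\infty$ gives the constant $2$.

In general, \eqref{eq:cross} implies $|u-u'|\ge\Delta R$. Thus $c\le1$ for $\varepsilon=\Delta/2$, which gives the constant $b_1=2(1+2/\Delta)^2$.

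This bound also holds with per-link ranges, that is, if $u$ hears $v$ whenever all other transmitters are at least $G|u-v|$ from $u$. Indeed, links with distinct transmitters then satisfy $|u-u'|\ge\frac\Delta2(|u-v|+|u'-v'|)$. The argument is unchanged if $R$ is replaced by $|u-v|$ in the definition of $c$ and in Step 1.

Next, following \cite{AK}, attach to a link the ellipse $\{y:|y-u|+|y-v|<GR\}$. By \eqref{eq:cross} and the triangle inequality, links with distinct transmitters have disjoint ellipses. Each ellipse has major axis $GR$ and minor axis at least $\sigma R$, and it lies within $(G+1)R/2$ of $u$. Take $\varepsilon=1$. Then a disk of radius $(G+3)R/2$ about $x$ contains $c(x)$ disjoint ellipses, each of area at least $\pi G\sigma R^2/4$. Hence $c\le(G+3)^2/(G\sigma)$, which gives the constant $b_2=8(G+3)^2/(G\sigma)$.

To prove the last inequality in \eqref{eq:b}, we consider three ranges.
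\begin{itemize}
\item For $\Delta\le0.3$, we have $b_2/a\le4(G+3)^2/\pi<24$.
\item For $0.3\le\Delta\le1$, we have $b_1/a=(2+\Delta)^{5/2}\sqrt{3G^2+1}/(2\pi\Delta^{3/2})$. Its logarithmic derivative is at most $(\frac56+\frac12-\frac32)/\Delta<0$, and its value at $0.3$ is below $20$.
\item For $\Delta\ge1$, we have $b_1\le18$.
\end{itemize}

\subsection{Unicast Delivery}

We use a theorem of Fejes T\'oth \cite{FT}: if a convex polygon with at most six sides contains $K$ non-overlapping congruent copies of a convex body, then its area is at least $K$ times the least area of a hexagon containing the body.

Suppose that a slot has $K$ designated links. Their ellipses contain congruent ellipses with axes $GR$ and $\sigma R$, and they lie in a square of side $\sqrt n+GR$. The least circumscribed hexagon has area $\sqrt3G\sigma R^2/2$. With $r=\min\{\varepsilon R,\rho_*/\beta\}$, we obtain
\[
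\int c\le\pi r^2K\le\frac{2\pi}{\sqrt3G\sigma}\,\frac{r^2(\sqrt n+GR)^2}{R^2}\le\frac{2\pi}{\sqrt3G\sigma}\big(\varepsilon\sqrt n+G\rho_*\big)^2 .
\]
Thus $2\beta^2\limsup\nu\le4\pi(1+\varepsilon)^2/(\sqrt3G\sigma)$. Letting $\varepsilon\to0$ gives \eqref{eq:uni}.

\subsection{Arbitrary Delivery with Small $\Delta$}

We need a lower bound on the area occupied by points that lie along nearly straight rows.

\begin{lemma}\label{lem:flat}
Let $0<\sigma<\lambda/8$, and let $X\subset\RR^2$ be a finite set with pairwise distances at least $\sigma$. Suppose that each $q\in X$ has a unit vector $e_q$ such that
\begin{equation}\label{eq:flat}
\lambda\,|(q'-q)\cdot e_q|\le|q'-q|^2\qquad\text{for all }q'\in X .
\end{equation}
Then the Voronoi cell of $q$ meets the rectangle centered at $q$, with length $\lambda$ along $e_q$ and width $2\sigma$, in area at least $\sigma(\lambda-8\sigma)$.
\end{lemma}

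\begin{IEEEproof}
By scaling and a rigid motion, take $\lambda=1$, $q=0$ and $e_q=(0,1)$. A point $(x,y)$ is at least as close to $0$ as to $\xi=(\xi_1,\xi_2)\in X$ if and only if $x\xi_1\le|\xi|^2/2-y\xi_2$. For $|y|\le1/2$, the right side is at least $(1/2-|y|)|\xi|^2$ by \eqref{eq:flat}. So for $x\ge0$ only the points with $\xi_1>0$ matter. Each of them imposes $x\le g_\xi(y)$, where
\[
g_\xi(y)=\frac{|\xi|^2/2-y\xi_2}{\xi_1}\ge(1/2-|y|)\,|\xi| .
\]
The function $g_\xi$ is affine, and $g_\xi(y)+g_\xi(-y)\ge\sigma$.

We claim that, for any two such points $\xi,\xi'$,
\begin{equation}\label{eq:claim}
g_\xi(y)+g_{\xi'}(-y)\ge\sigma\qquad(0\le y\le1/2-4\sigma).
\end{equation}
Suppose not. Then $|\xi|,|\xi'|<1/4$. Moreover $g_\xi(y)<g_{\xi'}(y)$ and $g_\xi(-y)>g_{\xi'}(-y)$. So $\xi\ne\xi'$, and the two functions take a common value $x_0\ge0$ at some $y_0\in(-y,y)$. Since $g_\xi(1/2)\ge0$,
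\[
x_0\le g_\xi(y)\,\frac{1/2-y_0}{1/2-y}<\frac{1/2-y_0}4 .
\]
In the same way, $g_{\xi'}(-1/2)\ge0$ gives $x_0<(1/2+y_0)/4$. Hence $x_0+|y_0|<1/2$. Thus $0,\xi,\xi'$ lie on a circle of radius $\varrho<1/2$ about $(x_0,y_0)$.

The sides of this triangle are shorter than $1/2$. Let $d_1,d_2$ be the sides at the vertex $q'$ with the largest angle. By \eqref{eq:flat}, side $d_i$ makes an angle at most $\arcsin d_i<\pi/6$ with the line through $q'$ perpendicular to $e_{q'}$. The angle at $q'$ is at least $\pi/3$, so the two sides point in opposite directions along this line. The exterior angle at $q'$ is then at most $\arcsin d_1+\arcsin d_2$. But it equals the sum of the other two angles, which by the law of sines is $\arcsin\frac{d_1}{2\varrho}+\arcsin\frac{d_2}{2\varrho}$. This is larger, and the contradiction proves \eqref{eq:claim}.

Put $\varphi=\min\{\sigma,\min_\xi g_\xi\}$. By \eqref{eq:claim}, $\varphi(y)+\varphi(-y)\ge\sigma$ for $0\le y\le1/2-4\sigma$. So the part of the cell in the right half of the rectangle has area at least $\sigma(1/2-4\sigma)$. The left half is treated in the same way.
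\end{IEEEproof}

Fix $\varepsilon>0$ and $0<\eta\le1/2$, and put $\lambda=(1-\eta^3)/(1+2\eta)$. Let $\Delta$ be so small that $\sigma\le\min\{\eta/2,\lambda/9\}$.

If $R\ge\sqrt{2n}$, at most one transmitter is heard in the slot, so $c\le1$. Otherwise, rescale so that $R=1$. Then $\Omega$ has side $\ell>1/\sqrt2$.

For each transmitter, select a maximal set of nodes that hear it and are pairwise at least $\eta$ apart. Let $K$ be the total number of selected links. Every signal counted by $c(x)$ has a selected receiver within $\varepsilon+\eta$ of $x$. So this slot satisfies the hypothesis of Lemma~\ref{lem:info} with
\begin{equation}\label{eq:nuK}
\nu=\pi(\varepsilon+\eta)^2K/\ell^2 .
\end{equation}

\emph{Short links.} Consider the selected links of length less than $1-\eta^3$. Their receivers are pairwise at least $\eta^3$ apart. This follows from \eqref{eq:cross} for distinct transmitters, and from the selection for a common transmitter. Comparing areas, there are at most $4(\ell+\eta^3)^2/(\pi\eta^6)\le2\ell^2\eta^{-6}$ such links.

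\emph{Long links.} We show that the midpoints of the remaining selected links satisfy the hypotheses of Lemma~\ref{lem:flat}. Let $(v,u)$ and $(v',u')$ be two of these links, with lengths $d,d'\in[1-\eta^3,1]$ and midpoints $q,q'$. Put $e_q=(u-v)/d$ and $\xi=q'-q$.

Suppose first that $v\ne v'$, and let $z=\frac12(u-v)+\frac12(u'-v')$. Then $|z|\le1$, and \eqref{eq:cross} says that $|\xi\pm z|\ge G$. The parallelogram law gives $|\xi|^2\ge G^2-1=\sigma^2$. Also, $|q'-v|\ge|u'-v|-1/2\ge d/2$, and likewise $|q'-u|\ge d/2$. These inequalities say that $|\xi\pm\frac d2e_q|\ge\frac d2$, that is, $d\,|\xi\cdot e_q|\le|\xi|^2$.

Suppose next that $v=v'$. Then $|\xi|=|u-u'|/2\ge\eta/2\ge\sigma$, and $|\xi+\frac d2e_q|=\frac{d'}2$. Hence
\[
d\,|\xi\cdot e_q|\le|\xi|^2+\frac{|d'^2-d^2|}4\le|\xi|^2+\frac{\eta^3}2\le(1+2\eta)|\xi|^2 .
\]

In both cases \eqref{eq:flat} holds. The rectangles of Lemma~\ref{lem:flat} lie within distance $\sigma$ of their links, and Voronoi cells do not overlap. So there are at most $(\ell+2\sigma)^2/(\sigma(\lambda-8\sigma))$ long links.

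By \eqref{eq:nuK}, we may therefore take
\[
\nu=\max\left\{1+o(1),\ \pi(\varepsilon+\eta)^2\left[\frac{(1+3\sigma)^2}{\sigma(\lambda-8\sigma)}+\frac2{\eta^6}\right]\right\}.
\]
It follows that
\[
\limsup_{\Delta\to0}\sigma\,b(\Delta)\le\frac{2\pi(1+1/\varepsilon)^2(\varepsilon+\eta)^2}{\lambda}.
\]
Letting $\eta\to0$ and then $\varepsilon\to0$, the right side tends to $2\pi$. Since $\sigma a(\Delta)\to2\pi$, we have $\limsup b/a\le1$. Corollary~\ref{cor}, whose proof below does not use \eqref{eq:sharp} for its inequalities, shows that $b\ge a$. This proves \eqref{eq:sharp} and completes the proof of Theorem~\ref{th:outer}. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor}}

Comparing sums with integrals gives
\[
k\sim m(1-p)^{\frac1{1-\gamma}},\qquad S^2\sim\frac{4(1-\gamma)}{(2-\gamma)^2}\,(1-p)\,k,\qquad A_*\sim\frac{2k}{(2-\gamma)M}.
\]
So the hypotheses place us in the small library regime. The bound \eqref{eq:outer} gives $\limsup t_n\le b(\Delta)$, and part 1 of Theorem~\ref{th:ach} gives $\liminf t_n\ge1$.

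For small fixed $\zeta>0$, apply part 2 of Theorem~\ref{th:ach} at the outage level $p_0$ defined by $1-p_0=(1+\zeta)(1-p)$. The resulting $p'$ is at most $p$ for large $n$, and $\Lambda$ is multiplied by $(1+\zeta)^{\frac{2-\gamma}{1-\gamma}}+o(1)$. Letting $\zeta\to0$ gives $\liminf t_n\ge a(\Delta)$. The last assertion follows from \eqref{eq:sharp} and $a(\Delta)\sim\pi\sqrt{2/\Delta}$. \hfill$\blacksquare$

\end{document}
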